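\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introtheo}{Theorem}
\renewcommand{\theintrotheo}{\Alph{introtheo}}
\theoremstyle{definition}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cnt}{\mathsf n}
\DeclareMathOperator{\PER}{PER}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dep}{dep}

\title{Period spectrum and flexibility of surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The period spectrum of a map is the collection of its periodic orbits, regarded as unordered subsets of the phase space. We classify the period spectra of Anosov and pseudo-Anosov maps of closed surfaces up to homeomorphism. A complete invariant is given by the zeta function together with the action on the prongs of the singularities, up to time reversal. The same data classify the sets of invariant measures up to homeomorphisms of the surface. In particular, arbitrarily many pairwise non-conjugate Anosov homeomorphisms of the torus can have exactly the same periodic orbits.
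\end{abstract}

\maketitle

\section{Introduction}

How much of a dynamical system is visible in its periodic orbits depends on what is recorded about them. Their periods give the zeta function, which is a weak invariant. Their free homotopy classes, on the other hand, essentially classify transitive pseudo-Anosov flows on three-manifolds \cite{BFM}.

Fuhrmann, Gr\"oger and Passeggi \cite{FGP} proposed to record the orbits themselves, but only as unordered subsets of the phase space. They call the resulting collection $\PER(f)$ the \emph{period spectrum} of $f$, and they prove that it determines every mixing interval map. They ask how far it determines a chaotic map in general, and name Anosov and pseudo-Anosov maps among the classical settings for this problem. On surfaces, the problem takes the following form:
\begin{center}
Which Anosov or pseudo-Anosov maps have the same periodic orbits\\ after a continuous change of coordinates?
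\end{center}
We give a complete answer. Let us call $f$ and $g$ \emph{isospectral} if some homeomorphism $H$ satisfies $\{H(O): O\in\PER(f)\}=\PER(g)$, that is, if $f$ and $H^{-1}gH$ have the same period spectrum. Conjugate maps are isospectral, and so are $f$ and $f^{-1}$. A first instance of our results is that there are other examples.

\begin{thm*}
The automorphisms of $\T^2$ given by $\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}5&1\\4&1\end{smallmatrix}\right)$ are isospectral. The first is conjugate neither to the second nor to its inverse.
\end{thm*}

We now turn to the general statement. Throughout, $S$ is a closed connected surface. An \emph{Anosov map} is a homeomorphism conjugate to a hyperbolic automorphism of $\T^2$. Pseudo-Anosov maps are also taken up to conjugacy, and their singularities have at least three prongs. By the theorem of Hiraide \cite{Hi} and Lewowicz \cite{Le}, these two classes together comprise all expansive homeomorphisms of closed surfaces. The zeta function $\zeta_f(t)=\exp\sum_{n\ge1}\#\Fix(f^n)\,t^n/n$ records the number of periodic orbits of each period.

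The \emph{prong diagram} $\mathcal P(f)$ is the finite graph whose vertices are the stable and unstable prongs at the singularities of $f$, two prongs being adjacent if they bound a common sector. It comes with the automorphism induced by $f$. Isomorphisms of prong diagrams are required to respect this automorphism and to send stable prongs to stable prongs. For an Anosov map, the diagram is empty. If $f$ preserves an orientation, the diagram amounts to a list giving, for each singular orbit, its period, its number of prongs, and the rotation of the prongs under the return map, up to sign.

\begin{introtheo}\label{thm:A}
Let $f,g\colon S\to S$ be Anosov or pseudo-Anosov maps. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The maps $f$ and $g$ are isospectral.
\item Some homeomorphism of $S$ carries the set of $f$-invariant probability measures onto the set of $g$-invariant probability measures.
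\item We have $\zeta_f=\zeta_g$, and $\mathcal P(f)$ is isomorphic to $\mathcal P(g)$ or to $\mathcal P(g^{-1})$.
\end{enumerate}
If these conditions hold, the homeomorphisms in \textup{(i)} and \textup{(ii)} can be chosen isotopic to the identity.
\end{introtheo}

So although the period spectrum is a dense configuration of finite sets, its topological type contains nothing beyond the orbit counts and the local models at finitely many points. On the torus, the criterion becomes elementary.

\begin{introtheo}\label{thm:B}
Two hyperbolic automorphisms $M$ and $M'$ of $\T^2$ are isospectral if and only if $M$ has the same characteristic polynomial as $M'$ or $M'^{-1}$. For every $N$, there are $N$ Anosov maps of $\T^2$ which have the same periodic orbits and the same invariant measures, but whose mapping tori have pairwise non-isomorphic first homology groups.
\end{introtheo}

The homeomorphisms we construct are limits of infinite processes, and we make no claim about their regularity.

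Theorem~\ref{thm:A} contrasts with the rigidity on the interval found in \cite{FGP}, and also with the situation on Cantor sets. A homeomorphism matching the periodic orbits of two irreducible shifts of finite type induces an isomorphism of their ordered cohomology groups. By a theorem of Boyle and Handelman \cite{BH}, the shifts are then flow equivalent, so that their Bowen--Franks groups agree. Theorem~\ref{thm:B} shows that the corresponding invariant is lost on the torus. The equivalence of (ii) and (iii) may be compared with the theorem of Giordano, Putnam and Skau \cite{GPS}, which characterises when a homeomorphism matches the invariant measures of two minimal Cantor systems.

The proof draws on three classical ideas. Our graph moves come from positive $K$-theory \cite{BW} and from the deletion of loops used by Boyle, Buzzi and G\'omez \cite{BBG}. Our coding is a two-sided relative of the Markov diagrams of Hofbauer \cite{Ho} and Buzzi \cite{Bu}. The final homeomorphism is built by alternating subdivisions, as in the theorem of Oxtoby and Ulam \cite{OU}. What makes these fit together is that we confine all discontinuities of the coding to long, equidistributed pieces of orbits. A homeomorphism of the surface is free to rearrange the points within such a piece.

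\subsection{Outline}
Section~\ref{sec:graphs} is combinatorial. It shows that two graphs of a certain kind with the same cycle counts have a common presentation, whose long edges spend almost all their time near infinity. In Section~\ref{sec:coding} we code a surface map by such a graph, in such a way that paths near infinity are equidistributed. One technical lemma is postponed to Section~\ref{sec:technical}. Section~\ref{sec:blocks} shows that two corresponding families of equidistributed finite sets differ by a homeomorphism. We prove Theorem~\ref{thm:A} in Section~\ref{sec:applications} and Theorem~\ref{thm:B} in Section~\ref{sec:examples}.

\section{Recovering a common presentation from cycle counts}\label{sec:graphs}

Graphs in this section are countable and directed. Multiple edges are allowed, and each edge $e$ has a length $|e|\in\N$. A \emph{trajectory} is a bi-infinite path laid out along $\Z$, so that its edges occupy consecutive intervals of the appropriate lengths. Trajectories carry the product topology, and $\Z$ acts on them by translation. A \emph{cycle of period $m$} is an orbit of cardinality $m$ of this action. A \emph{realisation} of one graph in another sends vertices to vertices, and each edge to a path of the same length between the images of its ends.

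Let $G$ be an infinite graph with edges of length one and with a \emph{depth} function $\dep$ on its vertices, whose sublevel sets are finite. For a path $\gamma$, let $w_D(\gamma)$ be the number of edges of $\gamma$ that start at a vertex of depth at most $D$.

We also fix a finite set of vertices, the \emph{hub}. Some of its vertices (possibly none, but not all) are declared \emph{frozen}. The edges leaving them are called frozen too, and are required to end in the hub. The hub serves only to accommodate singularities. We call $G$ \emph{admissible of entropy $h>0$} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item There are finitely many cycles of each period, and finitely many paths of each length between any two vertices.
\item For all $D$ and $\eps>0$ there is $h'<h$ such that, between any two given vertices and for all large $n$, at most $e^{h'n}$ paths of length $n$ satisfy $w_D>\eps n$.
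\item Let $D$ and $h'<h$ be given, and let $u,v$ be vertices with $u$ not frozen. For all large $n$, at least $e^{h'n}$ paths of length $n$ from $u$ to $v$ have only interior vertices of depth greater than $D$.
\end{enumerate}
Given a realisation in $G$, we use it to evaluate $\dep$ and $w_D$.

\begin{thm}\label{thm:graphs}
Let $G$ and $G'$ be admissible graphs with the same entropy, the same hub, the same frozen vertices and edges, and the same number of cycles of each period. Then there is a graph $\Gamma$, with finitely many edges of each length, which has realisations in $G$ and in $G'$, both with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The induced map on trajectories is injective, and it is bijective on periodic trajectories.
\item The hub and the frozen edges belong to $\Gamma$ and are realised as themselves. No other edge starts at a vertex that is realised as a frozen vertex.
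\item For every $D$, we have $w_D(e)/|e|\to0$ as $|e|\to\infty$.
\item With finitely many exceptions, each edge is a loop or is at least as long as the depths of its ends.
\end{enumerate}
\end{thm}

We will identify paths of the two graphs in order of length. Shallow paths are rare by (G2), so they can be given partners among the deep paths provided by (G3). The remaining paths are deep, and we postpone them by merging them with their neighbours.

\subsection{Moves and excursions}
Let $e$ be an edge from $u$ to $v$. We use three moves.
\begin{itemize}
\item If $u\ne v$, the \emph{right move} replaces $e$ by the concatenations $ea$, where $a$ ranges over the edges leaving $v$.
\item If $u\ne v$, the \emph{left move} replaces $e$ by the concatenations $ae$, where $a$ ranges over the edges entering $u$.
\item If $u=v$, the \emph{loop move} adds a \emph{run vertex} $v_e$. It replaces $e$ by two copies, one from $v$ to $v_e$ and one from $v_e$ to itself; the latter is a \emph{run loop}. Every other edge leaving $v$ acquires a copy leaving $v_e$.
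\end{itemize}
In each case the new graph has an obvious realisation in the old one. It is bijective on trajectories, and injective on the paths between any two given vertices. The vertices of $G$, and those edges of $G$ which have not been removed, are called \emph{original}.

We will maintain a growing finite set $A$ of \emph{active} vertices. An \emph{excursion} is a path from $A$ to $A$ with no interior vertex in $A$. An excursion can be \emph{fused} into a single edge by right moves on its proper initial pieces, and this does not change the collection of excursions.

To \emph{eliminate an excursion $e$ to the right} is to fuse it and then apply the right move or the loop move. To eliminate it \emph{to the left}, which we only do if its ends differ, is to fuse it and apply the left move. In both cases $e$ ceases to be an excursion, all other excursions survive, and the new ones are longer than $e$ and contain it. After elimination to the right, $ea$ is an excursion for each excursion $a\ne e$ that can follow $e$.

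\begin{fact}\label{fact:inactive}
After finitely many fusions and eliminations, the following hold.
\begin{enumerate}[label=(\roman*)]
\item An edge between inactive vertices is original, or is a run loop, or leads from a run vertex to an original vertex or to an older run vertex.
\item Every inactive run vertex is reached from $A$ by a path with inactive interior.
\item Only finitely many original edges have been removed. Every vertex has copies of all but finitely many of the edges that leave its image in $G$.
\end{enumerate}
Indeed, right and left moves only create edges with an active end. A path as in (ii) exists when the run vertex is created, and it survives a move on its first edge, because we may prolong it by the run loop. Finally, each move removes just one edge.
\end{fact}

\subsection{The construction}
We modify $G$ and $G'$ in parallel, identifying their active vertices. To \emph{match} two excursions with the same ends and the same length, one from each graph, is to fuse both and identify the resulting edges. Matched edges are never moved again.

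Call a path $\gamma$ \emph{$s$-good} if $w_s(\gamma)\le|\gamma|/2s$, and \emph{$s$-bad} otherwise. An $s$-good path is $k$-good for all $k\le s$. In each graph, enumerate the vertices outside the hub in order of non-decreasing depth. Fix a vertex $o$ of the hub which is not frozen.

The construction proceeds in stages $s=1,2,\dots$. At the end of stage $s$, all excursions of length at most some $n_s$ will be matched; we put $n_0=0$. Each active vertex $v$ will have a \emph{connector} $c_v$, which is a matched edge from $o$ to $v$.

\smallskip\noindent\emph{Step 1: activation.}
For $s=1$, let $A$ be the hub, match the frozen edges, and obtain connectors from (G3).

For $s\ge2$, call the active vertices \emph{old} and activate one more vertex $z$. If $s$ is even and the two graphs have inactive run loops of equal length, take such a pair of least length, identify their run vertices to form $z$, and match the two loops. Otherwise let $z$ be the next vertex in the two enumerations.

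By (G3) and Fact~\ref{fact:inactive}, each graph has an excursion $a$ from some old vertex $i$ to $z$. Take a feeder $r$ of stage $s-1$ from $o$ to $o$ (see Step~2). Choose it longer than $n_{s-1}$, and so long that $r$ and $rc_i$ are $(s-1)$-good. Eliminate $r$ and then $rc_i$ to the right. This produces an excursion $rc_ia$ from $o$ to $z$. Feeders exist in all large lengths, so we can arrange that this excursion has the same length in both graphs. We match it and call it $c_z$.

We always take new connectors longer than the earlier ones and than the depths of all active vertices. Let $L_s$ be the greatest length of a connector.

\smallskip\noindent\emph{Step 2: feeders.}
By (G2), there is $h_s\in(0,h)$ such that, for large $m$, at most $e^{h_sm}$ excursions of length $m$ with given ends are $s$-bad. Fix $h_s'\in(h_s,h)$. Take $D\ge s$ larger than the depths of the active vertices, of the next vertices in the enumerations, and of the ends of the exceptional edges in Fact~\ref{fact:inactive}(iii).

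For each active vertex $u$ that is not frozen, (G3) with this $D$ provides at least $e^{h_s'm}$ excursions from $u$ to $o$ of each large length $m$. These are the \emph{feeders} of stage $s$. They satisfy $w_s\le1$, and they avoid the vertex to be activated in stage $s+1$. Choose $N_s>\max(n_{s-1},L_s)$ such that, for all $m\ge N_s$, both counts are valid and
\begin{equation}\label{eq:room}
1+L_s\le m/2s,\qquad e^{h_s'm}\ge2e^{h_s(m+L_s)}+2 .
\end{equation}

\noindent\emph{Step 3: the sweep.}
For $m=1,2,\dots,n_s$ in turn, we treat the unmatched excursions of length $m$. The value of $n_s\ge N_s+L_s$ is specified later. The \emph{$s$-rule} is to match each $s$-bad excursion of either graph with an $s$-good excursion of the other, and to eliminate all remaining ones to the right.
\begin{itemize}
\item If $m\ge N_s+L_s$, apply the $s$-rule.
\item If $m<N_s+L_s$ and $s=1$, eliminate all of them to the right.
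\item If $m<N_s+L_s$ and $s\ge2$, apply the $(s-1)$-rule to the excursions between old vertices. An excursion with an end at $z$ is eliminated to the right if it is $(s-1)$-good and $m\ge N_s$. Otherwise it is eliminated \emph{at $z$}: to the right if it ends at $z$, and to the left if it does not.
\end{itemize}
Left moves thus occur only at vertices outside the hub, which receive no frozen edges. Hence no new edge ever starts at a frozen vertex, and no run vertex is a copy of one.

\begin{claim}
The rules can be applied.
\end{claim}
\begin{proof}
In stage $s+1$, every unmatched excursion between old vertices is longer than $n_s$. Indeed, either it was an unmatched excursion at the end of stage $s$, or it contains an excursion longer than $n_s$ that has since been eliminated. So the $s$-rule is only used for $m\ge N_s+L_s$, and only in stages $s$ and $s+1$.

Consider excursions of such a length $m$ from $u$ to $v$, where $u$ is not frozen. Put $m'=m-|c_v|\ge N_s$. At most $e^{h_sm'}$ of the feeders of stage $s$ of length $m'$ from $u$ have served as partners. Every other such feeder $r$ has been eliminated to the right, which produced the excursion $rc_v$. At most two of these excursions are lost in Step~1 of stage $s+1$, one by activating a run vertex and one by making a connector. By \eqref{eq:room}, at least $e^{h_sm}$ remain, and they are $s$-good. This suffices for the $s$-bad excursions of the other graph.
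\end{proof}

\begin{claim}\label{claim:cycles}
Every run vertex is eventually activated, and every cycle eventually consists of matched edges.
\end{claim}
\begin{proof}
Fix $m$. From some stage on, $n_s\ge m$ and all vertices on cycles of period $m$ of $G$ and $G'$ are active. At the end of such a stage, a cycle of period $m$ that meets $A$ consists of matched edges. A cycle that avoids $A$ is a run loop, by Fact~\ref{fact:inactive}(i). The two graphs have equally many cycles of period $m$, and equally many matched ones. So they have equally many inactive run loops of length $m$. As there are only finitely many run loops of length at most $m$, all are eventually activated.
\end{proof}

Define the \emph{excess} of a path by $\chi_k(\gamma)=w_k(\gamma)-|\gamma|/k$. If $\gamma$ is $k$-good, then $\chi_k(\gamma)\le-|\gamma|/2k$.

\begin{claim}\label{claim:loops}
For each $k$, only finitely many run loops have $\chi_k>0$.
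\end{claim}
\begin{proof}
Consider a stage $s>k$ in which all vertices of depth at most $k$ are old. Every eliminated excursion is $k$-good, except possibly those eliminated at $z$. It thus suffices to consider unmatched excursions from $z$ to $z$ of length less than $N_s+L_s$.

Call an excursion from $z$ to $z$ \emph{inner} if it comes from a closed path which avoided the old vertices at the beginning of the stage. Any other one arises only after some excursion from $z$ to an old vertex has been eliminated to the right. That excursion has length at least $N_s$. At that time, all excursions from old vertices to $z$ have length at least $L_s$. Hence all excursions from $z$ to $z$ shorter than $N_s+L_s$ are inner.

Now apply Fact~\ref{fact:inactive}(i). If $z$ is a run vertex, the only inner excursion is its run loop, which is matched. If $z$ is original, inner excursions consist of original edges avoiding the old vertices, so that $w_k=0$.
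\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The three claims hold for any choice of the numbers $n_s$, which we now specify. Call $k$ \emph{ripe} if, in both graphs, all vertices of depth at most $k$ are active and all inactive run loops have $\chi_k\le0$. By Claims~\ref{claim:cycles} and~\ref{claim:loops}, each $k$ is ripe from some stage on.

Let $s\ge k$ be the first stage in which $k$ is ripe when the sweep reaches $N_s+L_s$, and let $A^{(k)}$ be the active set of that stage. At this moment the edges have bounded length, since only finitely many moves have been made. By Fact~\ref{fact:inactive}(i), a path with inactive interior has only boundedly many edges of positive excess. So there is $C_k\ge0$ such that, in both graphs,
\begin{equation}\label{eq:excess}
\chi_k(\gamma)\le C_k\quad\text{for every path $\gamma$ with no interior vertex in }A^{(k)} .
\end{equation}
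We choose each $n_s$ so large that $n_s\ge2kC_k$ for all $k$ for which $C_k$ has been defined so far.

We check that \eqref{eq:excess} then holds forever. Moves that join edges at a vertex outside $A^{(k)}$ do not affect it. This covers fusions and, in later stages, eliminations at $z$. All other moves eliminate a $k$-good excursion $e$ to the right.

During the rest of stage $s$, such an $e$ starts in $A^{(k)}$. A new path as in \eqref{eq:excess} then has the form $e^j\gamma$, where $\gamma$ is empty or is an earlier such path. Its excess is at most $C_k$. In later stages, $|e|\ge2kC_k$, so that $\chi_k(e)\le-C_k$. A new path then has the form $\gamma_0e\gamma_1\cdots e\gamma_j$, where each $\gamma_i$ is empty or is an earlier such path. Its excess is at most $(j+1)C_k-jC_k=C_k$.

Let $\Gamma$ consist of all vertices that become active and all edges that become matched. It has finitely many edges of each length. Applying \eqref{eq:excess} to single edges gives (c). Property (b) was noted above, and (d) follows from the choice of the connectors and of $N_s$.

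For (a), note that $\Gamma$ has a realisation in each intermediate graph, which fixes the edges already matched there. Two trajectories of $\Gamma$ with the same image in $G$ have the same image in each intermediate graph. At a late enough stage, the edges of both that cover a given time are already matched, so these edges coincide. This proves injectivity. Surjectivity on periodic trajectories is Claim~\ref{claim:cycles}.
\end{proof}

\section{Surface maps are coded by admissible graphs}\label{sec:coding}

Let $f\colon S\to S$ be Anosov or pseudo-Anosov. We use the following standard facts; see \cite{AW,FLP}. The surface has a flat metric with cone points at the singularities, in which $f$ is affine, stretching unstable leaves by some $\lambda>1$ and contracting stable leaves by $1/\lambda$. All separatrices are dense. The map $f$ is expansive, and it is a finite-to-one factor of a mixing shift of finite type $\Sigma$. Normalised area $\nu$ is the image of the Parry measure, and it is the unique invariant measure of maximal entropy $h=\log\lambda$. Points that are not singular are called \emph{regular}.

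\begin{prop}\label{prop:coding}
There are an admissible graph $G$ of entropy $h$ and a continuous map $\pi$ from its trajectories to $S$, intertwining the shift with $f$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $f$ is Anosov, the hub is a single vertex. Otherwise the hub is the set of prongs, and the frozen vertices are the stable prongs. The edges leaving a stable prong $\sigma$ go to $f\sigma$ and to the two unstable prongs adjacent to $f\sigma$.
\item Replace each frozen vertex of a trajectory $\omega$ by the singular point at which it is based. The resulting sequence and the point $\pi(\omega)$ determine each other. Moreover, $\pi(\omega)$ determines $\omega$ outside an initial ray of frozen vertices.
\item The cycles of frozen vertices are mapped onto the singular orbits. The other cycles correspond bijectively, preserving periods, to the regular periodic orbits.
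\item The image of $\pi$ is $\nu$-null.
\item Let $\varphi\colon S\to[-1,1]$ be continuous with $\int\varphi\,d\nu=0$, and let $\eps>0$. There is $D$ such that, for all $\omega$ and $t_0<t_1$,
\[
\Big|\sum_{t_0\le t<t_1}\varphi(f^t\pi\omega)\Big|\le w_D(\omega|_{[t_0,t_1]})+\eps\,(t_1-t_0+\dep\omega_{t_0}+\dep\omega_{t_1}).
\]
Also, for two trajectories that agree on $[t_0,t_1]$, these sums differ by $o(t_1-t_0)$, uniformly.
\end{enumerate}
\end{prop}

A Markov partition would not do here, since its boundary contains periodic points and causes identifications that depend on $f$. We use a partition with generic boundary instead.

\subsection{Letters and windows}
Let $\delta>0$ be small. Around each singular point, take the open polygon on which both flat coordinates have modulus less than $\delta$. Cover the complement of the polygons by finitely many open squares, much smaller than $\delta$, with sides along leaves and each meeting this complement. List the polygons first and the squares afterwards. The \emph{letter} of a point $x$ at time $t$ is the first set in the list that contains $f^tx$.

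Put $\rho=4\delta$, which bounds the diameters of the letters. We take $\delta$ so small that $5\rho$ is an expansivity constant and that local geodesics of length at most $2\lambda\rho$ are shortest paths. A point $y$ \emph{$r$-follows} a word $(P_t)_{t\in I}$ if $d(f^ty,P_t)\le r$ for all $t\in I$. By expansivity, two orbit segments that stay $5\rho$-close are arbitrarily close away from a bounded number of times at their ends.

By the ergodic theorem and Fubini's theorem, we can choose the polygons and squares so that each stable side contains a forward generic point for $\nu$, and each unstable side a backward generic point. The Birkhoff averages then converge uniformly along these sides. Let $T^-$ be the union of the unstable sides. Let $T^+$ be the union of the stable sides and of a compact set of positive measure on which the forward averages of every continuous function converge uniformly. Such a set exists by Egorov's theorem.

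Let $(P_t)$ be the word of $x$, and let $s\in\Z$. Let $b$ be least such that no point of $T^+$, placed at time $s$, $2\rho$-follows $P_s\dots P_{s+b}$. Let $a$ be least such that no point of $T^-$, placed at time $s$, $2\rho$-follows $P_{s-a}\dots P_s$. The \emph{core} of $s$ is $[s-a,s+b]$. The \emph{window} of $s$ is the union of $[s-R,s+R]$ and of the core prolonged by $\lfloor\sqrt{a+b}\rfloor$ on both sides. The constant $R\ge 1$ is fixed below. Note that any word with the same letters on the core of $s$ has the same core and window at $s$.

\begin{fact}\label{fact:windows}
Let $\varphi$ be continuous with mean zero. Suppose a point of $T^+$ (or $T^-$) $2\rho$-follows $n$ consecutive letters of $x$ forwards (or backwards). Then the Birkhoff sums of $\varphi$ along $x$ over all subintervals of these times are $o(n)$, uniformly. Hence the sums over subintervals of a window $W$ are $o(|W|)$. Taking $\varphi$ equal to a non-zero constant on a proper closed invariant set, we see that cores have bounded length on such a set.
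\end{fact}

We fix $R$ so large that along singular orbits the window of $s$ is $[s-R,s+R]$.

\begin{lem}\label{lem:letter}
If $y$ $\rho$-follows the word of $x$ on the core of $s$, then $x$ and $y$ have the same letter at time $s$.
\end{lem}
\begin{proof}
The two orbits are $2\rho$-close on the core. As $f$ is affine, it takes local geodesics to local geodesics. So, throughout the core, the iterates of the shortest path from $f^sx$ to $f^sy$ are shortest paths. Every point of this path therefore $2\rho$-follows the word of $x$ on the core. If the letters differed, the path would contain a point on a side, hence in $T^+$ or $T^-$. This contradicts the definition of the core.
\end{proof}

\subsection{The graph}
A \emph{run} is a maximal interval of times at which the letters are polygons. Let $X$ be the set of points whose orbit is not dense and has no infinite run. It contains all regular periodic points.

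During a run, the orbit of $x\in X$ lies in sectors. Each is bounded by a stable prong, the \emph{entry prong}, and an unstable prong, the \emph{exit prong}. Both are carried along by $f$. Since the squares are small, the letter preceding the run determines the entry prongs, and the letter following it determines the exit prongs.

The \emph{hull} of a time $t$ is the union of the windows containing $t$. Its length is the \emph{depth} at time $t$. We call $t$ a \emph{hub time} if its hull lies within a run. In that case the windows containing $t$ are those of a singular orbit, so the hull is $[t-2R,t+2R]$. The hub times of a run form an interval. If this interval is non-empty, the hulls of the earlier times of the run contain the letter preceding the run, and the hulls of the later times contain the letter following it.

The \emph{state} of $x\in X$ at time $t$ is defined as follows.
\begin{itemize}
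\item If $t$ is not a hub time, it is the word on the hull, with position $t$ marked.
\item If $t$ and $t+1$ are hub times, it is the entry prong.
\item If $t$ is a hub time and $t+1$ is not, it is the exit prong.
\end{itemize}
In each case the state determines the word on the hull. Let $G$ be the graph whose vertices are the states that occur, with one edge for each pair of states that occur consecutively. There are finitely many vertices of each depth.

\begin{lem}\label{lem:splice}
If $x,x'\in X$ have the same state at time $0$, then some $y\in X$ has the states of $x$ at all times $t\le0$ and those of $x'$ at all times $t\ge0$.
\end{lem}
\begin{proof}
The two points lie in the same square, or in the same polygon with a common entry or exit prong. Either way they lie in a flat rectangle. In it, the unstable segment through $x$ meets the stable segment through $x'$ in a point $y$. This point $\rho$-follows the spliced word, which consists of the past of $x$ and the future of $x'$.

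The spliced word agrees with both given words on the hull of $0$. The core of any $s\le0$ for $x$ lies in the union of $(-\infty,0]$ and this hull, and the symmetric statement holds for $x'$. By Lemma~\ref{lem:letter}, the word of $y$ is the spliced word. Its windows are those of $x$ for $s\le0$ and those of $x'$ for $s\ge0$, and the windows containing $0$ are common to all three points. So the hulls are as required. The orbit of $y$ is asymptotic to those of $x$ and $x'$, and hence $y\in X$.

The prongs are read off from the letters next to the run. The only case needing comment is an entry prong recorded by $x'$ at a time $t\ge0$ in a run containing $0$. Then the state at time $0$ is an entry prong, or its hull contains the letter preceding the run. In both cases $x$, $x'$ and $y$ have the same entry prong.
\end{proof}

The next lemma says that an orbit can be made to jump to great depth at a prescribed moment. Its proof is given in Section~\ref{sec:technical}.

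\begin{lem}\label{lem:jump}
There are finite, irreducible and aperiodic subgraphs $G_m$ of $G$, defined for large $m$, whose entropies have lower limit at least $h$ and whose least depths tend to infinity, with the following property. Given $x\in X$ and $D$, for all large $m$ there is $y\in X$ such that
\begin{enumerate}[label=(\roman*)]
\item at all times $t\le0$, the points $x$ and $y$ have the same hull, the same word on it, and the same prongs;
\item at all times $t\ge1$, the depth of $y$ exceeds $D$;
\item at all large times, the state of $y$ lies in $G_m$.
\end{enumerate}
The same holds with the direction of time reversed.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:coding}]
(a) If $f$ is Anosov, choose any vertex as the hub. Otherwise, it is clear that only the listed edges can leave a stable prong, and we must show that they all occur.

Let $\sigma$ and $\upsilon$ be adjacent stable and unstable prongs, and let $Q$ be a regular periodic orbit. The prong $\sigma$ meets $W^u(Q)$, and $\upsilon$ meets $W^s(Q)$. Iterating short transversal segments through two such intersection points, we obtain points homoclinic to $Q$ that lie in the sector between $\sigma$ and $\upsilon$, at the centre of arbitrarily long runs. The union of their orbits has countable closure, so their windows are uniformly bounded. For a long enough run, $-1$, $0$ and $1$ are therefore hub times. This gives the edge from $f^{-1}\sigma$ to $\sigma$. Applying Lemma~\ref{lem:jump} with $D>4R+1$ gives the edge from $f^{-1}\sigma$ to $\upsilon$.

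(G3) Let $x$ and $x'$ have the states $u$ and $v$ at time $0$, with $u$ not frozen. Lemma~\ref{lem:jump}, applied forwards to $x$ and backwards to $x'$ with $D>4R+1$, does not change these states. It yields a path from $u$ into $G_m$ and a path from $G_m$ to $v$, whose other vertices all have depth greater than $D$. Joining them inside $G_m$, for large $m$, proves (G3). In particular, $G$ is irreducible.

(b) By Lemma~\ref{lem:splice}, every finite path of $G$ occurs along an orbit in $X$. Given a trajectory $\omega$, choose $x_n\in X$ with the states of $\omega$ on $[-n,n]$. Any limit point of $(x_n)$ $\rho$-follows the word of $\omega$. By expansivity there is only one point that does so, and we call it $\pi(\omega)$. It depends continuously on $\omega$ and only on the word of $\omega$.

By Lemma~\ref{lem:letter}, the word of $\pi(\omega)$ is the word of $\omega$. This word determines the windows and hulls, which are those recorded by $\omega$. It thus determines all states, except for the entry prongs in a run that is infinite to the left. If such a run has a last time, its non-hub times all lie in the hull of that time. So the undetermined states form an initial ray of frozen vertices.

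(c) This follows from (a) and (b), since regular periodic points lie in $X$. Closing up paths, we also obtain (G1).

(d) Let $Z_D$ be the closure of $\{\pi(\omega):\dep\omega_0\le D\}$. Suppose $f^{-s}x\in T^+$ for some $s>D$. Then, for all points near $x$, the core of $-s$ contains $[-s,0]$, so that $x\notin Z_D$. As $\nu$ is ergodic and $\nu(T^+)>0$, we get $\nu(Z_D)=0$.

(G2) Close up the paths in question by a fixed path through a vertex that is not frozen. For large $n$, this maps them injectively to points of $\Fix(f^{n+l})$, with $l$ fixed, whose orbits spend a proportion at least $\eps/2$ of their time in $Z_D$. The set of all such points is invariant and $(n+l,5\rho)$-separated. Let $h'$ be the upper exponential growth rate of its cardinality. By the proof of the variational principle \cite[Theorem~8.6]{Wa}, some limit of the uniform measures on these sets has entropy at least $h'$. This limit gives mass at least $\eps/2$ to the closed set $Z_D$, so it is not $\nu$. Hence $h'<h$.

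(e) By Fact~\ref{fact:windows}, there is $D$ such that sums over subintervals of a window $W$ longer than $D/2$ have modulus at most $\eps|W|/2$. Every time of depth greater than $D$ lies in such a window. Choose a minimal cover of these times in $[t_0,t_1)$ by such windows. No time lies in more than two of them, and all of them lie in the union of $[t_0,t_1]$ and the hulls of $t_0$ and $t_1$. Partition the covered part of $[t_0,t_1)$ into intervals, one in each window, to obtain the inequality. The last assertion follows from expansivity.
\end{proof}

\section{Moving equidistributed blocks by a homeomorphism}\label{sec:blocks}

For $i\in\N$, let $\Omega_i$ be a non-empty, compact, totally disconnected metric space, and let $E_i$ be a finite set with $n_i$ elements. A \emph{block system} of this type on $S$ consists of continuous injections $\iota_i\colon\Omega_i\times E_i\to S$ and a non-atomic probability measure $\nu$ of full support, subject to two conditions.
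\begin{itemize}
\item The images $C_i$ of the maps $\iota_i$ are pairwise disjoint and $\nu$-null.
\item The uniform measures on the \emph{blocks} $B(\omega)=\iota_i(\{\omega\}\times E_i)$, where $\omega\in\Omega_i$, converge to $\nu$ as $i\to\infty$, uniformly in $\omega$.
\end{itemize}

\begin{thm}\label{thm:blocks}
Given two block systems of the same type on $S$, with blocks $B(\omega)$ and $B'(\omega)$, there is a homeomorphism $H$ isotopic to the identity such that $H(B(\omega))=B'(\omega)$ for all $\omega$.
\end{thm}

For $U\subseteq S$, write $\cnt_U(\omega)=\#(B(\omega)\cap U)$. Call a closed set \emph{clean} if it is $\nu$-null and misses every $C_i$. If $\partial U$ is clean, then $\cnt_U$ is locally constant on each $\Omega_i$, and $\cnt_U/n_i\to\nu(U)$ uniformly.

\begin{fact}\label{fact:small}
Let $N$ be closed and $\nu$-null, and let $\theta>0$. Then $N$ has a neighbourhood $U$ such that $\cnt_U\le\theta n_i$ on every $\Omega_i$ with $C_i\cap N=\emptyset$. Indeed, a closed neighbourhood of measure less than $\theta$ works for all large $i$, and we can shrink it to miss the finitely many remaining sets $C_i$.
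\end{fact}

\begin{fact}\label{fact:clean}
Let $U$ be open, and consider a finite embedded graph whose part outside $U$ lies in a clean set. Then the graph can be made clean by a homeomorphism that is arbitrarily close to the identity and equal to it outside $U$. This can be done for two block systems at once.

To see this, note that $\nu$ is carried by countably many compact totally disconnected sets: remove the boundaries of a countable base of open sets with null boundaries, and use inner regularity. So we need only move countably many compact pieces of the graph in $U$ off countably many compact totally disconnected sets. For one piece and one such set $C$, this is an open condition on the homeomorphism. It is also dense. Indeed, the part of $C$ near the piece is covered by the interiors of finitely many small disjoint discs \cite[Chapter~13]{Mo}, and within each disc it can be shrunk into the complement of the graph. Now apply Baire's theorem.
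\end{fact}

Let $\Delta$ be a closed disc with clean boundary, and let $p\ne q$ be points of $\partial\Delta$. A \emph{cross-cut} from $p$ to $q$ is an arc that joins them through the interior. It divides $\Delta$ into a left and a right part. A \emph{target} for $\Delta$ is a locally constant integer function $\tau$ on the disjoint union of the $\Omega_i$, such that $0\le\tau\le\cnt_\Delta$ and $\tau/n_i$ converges uniformly to a number in $(0,\nu(\Delta))$.

\begin{lem}\label{lem:approx}
Let $\tau$ be a target for $\Delta$, let $\theta>0$ and let $m\in\N$. There is a clean cross-cut from $p$ to $q$ whose left part $\Delta_1$ satisfies $\cnt_{\Delta_1}=\tau$ on $\Omega_i$ for $i\le m$, and $|\cnt_{\Delta_1}-\tau|\le\theta n_i$ on every $\Omega_i$.
\end{lem}
\begin{proof}
By \cite{OU}, there is a chart for $\Delta$ in which $\nu$ is a multiple of Lebesgue measure on a square. With Fact~\ref{fact:clean}, we thus find a clean cross-cut $\alpha$ whose left part has measure within $\theta/3$ of $\lim\tau/n_i$. After enlarging $m$, its counting error is at most $\theta n_i/2$ for all $i>m$.

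Let $C=\Delta\cap(C_1\cup\dots\cup C_m)$. Since $0\le\tau\le\cnt_\Delta$ and both functions are locally constant, some relatively clopen set $C^*\subseteq C$ satisfies $\cnt_{C^*}=\tau$ on $\Omega_1,\dots,\Omega_m$. By Fact~\ref{fact:small}, the set $C\cup\alpha$ has an open neighbourhood $U$ with $\cnt_U\le\theta n_i/4$ for $i>m$. Cover $C$ by the interiors of finitely many disjoint closed discs in $U$ that miss $\alpha\cup\partial\Delta$, each meeting only one of $C^*$ and $C\setminus C^*$.

We want the discs meeting $C^*$ to lie on the left, and the others on the right. Join each disc on the wrong side to $\alpha$ by an arc, so that these arcs are disjoint and avoid the other discs. After a perturbation the arcs are clean, and they have an open neighbourhood $U'$ with $\cnt_{U'}\le\theta n_i/4$ for all $i$. Reroute $\alpha$ closely around these arcs and their discs. The left part now meets $C$ exactly in $C^*$, and it has changed only within $U\cup U'$. A last small perturbation within $U\cup U'$ makes the cross-cut clean.
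\end{proof}

We remove the remaining error by pushing it towards $q$.

\begin{lem}\label{lem:exact}
For every target $\tau$ for $\Delta$, there is a clean cross-cut from $p$ to $q$ whose left part $\Delta_1$ satisfies $\cnt_{\Delta_1}=\tau$.
\end{lem}
\begin{proof}
By a clean cross-cut, cut off a small disc $\Delta'$ which is a neighbourhood of $q$ in $\Delta$ and does not contain $p$. By Fact~\ref{fact:small}, we can arrange that
\[
2\cnt_{\Delta'}\le\min(\tau,\cnt_\Delta-\tau),
\]
since the right-hand side is at least a fixed multiple of $n_i$ for large $i$, and $\Delta'$ can avoid finitely many $C_i$. Let $F$ be the closure of $\Delta\setminus\Delta'$, and let $p'$ be an interior point of the cut. Then $\tau-\lfloor\cnt_{\Delta'}/2\rfloor$ is a target for $F$.

Put $\eta=\nu(\Delta')$, and choose $m$ so that $\cnt_{\Delta'}\ge\eta n_i/2\ge2$ for $i>m$. Apply Lemma~\ref{lem:approx} to $F$ with $\theta=\eta/8$. We obtain a clean cross-cut from $p$ to $p'$, with left part $F_1$. The function $\tau'=\tau-\cnt_{F_1}$ equals $\lfloor\cnt_{\Delta'}/2\rfloor$ for $i\le m$, and differs from it by at most $\eta n_i/8\le\cnt_{\Delta'}/4$ for $i>m$. Hence $\tau'$ is a target for $\Delta'$.

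Repeat this with $(\Delta',p',\tau')$, and so on, using discs that shrink to $q$. The successive arcs, together with $q$, form a clean cross-cut. Each $C_i$ misses the discs from some step on, and then the remaining target vanishes on $\Omega_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Choose a finite graph in $S$ that is clean for both systems and whose complement is an open disc. Cutting along it, we obtain two block systems on a closed disc. We construct finite subdivisions of this disc into closed discs, and homeomorphisms $H_k$ that fix its boundary pointwise. For each cell $\Delta$ of the $k$th subdivision, we require that $\partial\Delta$ be clean for the first system, that $\partial H_k(\Delta)$ be clean for the second, and that $\cnt_\Delta=\cnt'_{H_k(\Delta)}$. We start with a single cell and the identity.

Suppose that $H_k(\Delta)$ is divided by a cross-cut that is clean for the second system. The counting function of its left part is a target for $\Delta$. Lemma~\ref{lem:exact} provides a cross-cut of $\Delta$ with corresponding endpoints and the same counting function. By the Schoenflies theorem, we can change $H_k$ in the interior of $\Delta$ so that it matches the two cross-cuts. The same works with the systems interchanged.

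Any cell can be divided into arbitrarily small discs by finitely many successive clean cross-cuts, forming a perturbed grid. Alternating between the two sides, we make both meshes tend to zero. Then $H_k$ and $H_k^{-1}$ converge uniformly, and the limit $H$ is a homeomorphism that takes every cell to its partner. The finite sets $H(B(\omega))$ and $B'(\omega)$ have equally many points in every cell of every image subdivision, so they are equal. Finally, $H$ descends to $S$, and it is isotopic to the identity by Alexander's trick.
\end{proof}

\section{Applications}\label{sec:applications}

We now prove Theorem~\ref{thm:A}. The equivalence of (i) and (ii) is immediate, and holds with the same homeomorphism. Indeed, the uniform measures on periodic orbits are precisely the extreme invariant measures that have atoms. They are also dense among all invariant measures, since this is true in $\Sigma$ \cite{Si}.

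\subsection{Constructing the homeomorphism}
Assume (iii). Since $\PER(g)=\PER(g^{-1})$, we may suppose that $\mathcal P(f)\cong\mathcal P(g)$, and we identify the prongs and the singular points of the two maps accordingly. As $\zeta_f=\zeta_g$, the entropies agree. By Proposition~\ref{prop:coding}(a) and (c), the graphs of $f$ and $g$ satisfy the hypotheses of Theorem~\ref{thm:graphs}. Let $\Gamma$ be the resulting graph, and let $\pi_f$ and $\pi_g$ be the induced maps from its trajectories to $S$.

The \emph{reduction} of a trajectory of $\Gamma$ is obtained by replacing each frozen edge by the singular point at which its initial prong is based. We claim that $\pi_f(\omega)=\pi_f(\omega')$ if and only if $\omega$ and $\omega'$ have the same reduction. By Proposition~\ref{prop:coding}(b), equal reductions give equal points.

Conversely, if the points are equal, then the realisations of $\omega$ and $\omega'$ differ only along an initial ray of frozen vertices. By Theorem~\ref{thm:graphs}(b), both trajectories consist of frozen edges along this ray. Replacing the ray of $\omega$ by that of $\omega'$ gives a trajectory with the same realisation as $\omega'$. By injectivity it equals $\omega'$, which proves the claim. The same holds for $\pi_g$.

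Next we group the times of a trajectory into blocks. The intervals occupied by its edges will be called \emph{segments}. A segment $I'$ of length at least $4$ \emph{dominates} another segment $I$ if $I$ lies in the $\sqrt{|I'|}$-neighbourhood of $I'$. In this case $|I|\le\sqrt{|I'|}$. The \emph{parent} of a dominated segment is the shortest segment dominating it, the leftmost one in case of a tie. A \emph{root} is a segment that is not dominated, and its \emph{clan} is the union of the root and all its descendants.

The clan of a root of length $n$ lies within distance $O(\sqrt n)$ of the root. It is determined by the segments of length at most $n$ within distance $O(n)$. In a periodic trajectory the lengths are bounded, so the clans partition $\Z$.

The trajectories in which $[0,n)$ is a root form a closed set. This set is compact, because a segment at distance $d$ from the root has length at most $\max(4,(d+n)^2)$, and $\Gamma$ has finitely many edges of each length. On this set the clan of $[0,n)$ is locally constant. For a finite set $E\subset\Z$, let $\Omega_{n,E}$ be the space of reductions of those trajectories for which this clan is $E$. It is compact and totally disconnected, and for each $n$ it is non-empty for only finitely many $E$. Consider the continuous maps
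\[
\Omega_{n,E}\times E\to S,\qquad(\omega,t)\mapsto f^t\pi_f(\omega).
\]
We check that they form a block system for the area $\nu$ of $f$.

A point in the image determines the reduction translated by $t$. It therefore determines the clan containing $t$, and hence $n$, $E$, $t$ and $\omega$. So the maps are injective and have disjoint images. These images are null by Proposition~\ref{prop:coding}(d).

For equidistribution, it suffices to consider the root. Let $e$ be the edge occupying it. If $e$ is not a loop, the Birkhoff sum over $e$ of a continuous function of mean zero is $o(|e|)$, by Proposition~\ref{prop:coding}(e) and Theorem~\ref{thm:graphs}(c) and (d). If $e$ is a loop, apply the inequality in Proposition~\ref{prop:coding}(e) to many periods of the trajectory that repeats $e$. The depth terms become negligible, so the sum over one period is $o(|e|)$. The last assertion of Proposition~\ref{prop:coding}(e) transfers this to every trajectory containing $e$.

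In the same way, $g$ and $\pi_g$ give a block system of the same type. Let $H$ be the homeomorphism provided by Theorem~\ref{thm:blocks}. If $\omega$ is periodic, the $f$-orbit of $\pi_f(\omega)$ is the union of the blocks given by the clans of $\omega$. So $H$ maps it onto the $g$-orbit of $\pi_g(\omega)$. Every periodic orbit of either map arises in this way, by Proposition~\ref{prop:coding}(c) and Theorem~\ref{thm:graphs}(a). This proves (i), with $H$ isotopic to the identity.

\subsection{Recovering the prongs from the period spectrum}
Assume (i). After a conjugation, we have $\PER(f)=\PER(g)$, and in particular $\zeta_f=\zeta_g$. A \emph{connection} from a periodic orbit $O_1$ to a periodic orbit $O_2$ is a non-periodic orbit that is backward asymptotic to $O_1$ and forward asymptotic to $O_2$. There are countably many connections.

We first show that $f$ and $g$ have the same connections, as sets. Let $\gamma$ be a connection of $f$, and lift it to a connection in $\Sigma$. There are infinitely many connections in $\Sigma$ leading back from its end to its beginning. Each of them forms, together with the lift and the two periodic orbits, a Hausdorff limit of periodic orbits. Projecting two of them with distinct images, we see that $\overline\gamma$ is the intersection of two Hausdorff limits of periodic orbits of $f$.

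Such limits are $g$-invariant. Hence $\gamma$ is $g$-invariant, and it is a union of connections of $g$. By symmetry it is a single one. It has the same two ends for both maps, possibly in the opposite order.

Fix a periodic orbit $Q$ that is regular for both maps. Let $\beta$ lead from $O_1$ to $Q$ and $\alpha$ from $Q$ to $O_2$ under $f$, where the three orbits are distinct. By the local product structure at $Q$, the set $\overline\alpha\cup\overline\beta$ is a limit of closures of connections between $O_1$ and $O_2$.

Suppose that $g$ reversed exactly one of $\alpha$ and $\beta$. Then $Q$ would be attracting or repelling for $g$ within $\overline\alpha\cup\overline\beta$. A $g$-orbit that stays near this set and comes close to $Q$ could then not have both its ends on $O_1\cup O_2$, a contradiction. As there are infinitely many periodic orbits, it follows that $g$ either preserves or reverses all connections between $Q$ and other orbits. Replacing $g$ by $g^{-1}$ if necessary, we assume that it preserves them.

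Now fix a periodic orbit $O\ne Q$. We regard a regular point as having two stable and two unstable prongs. Let $N$ be a common multiple of the orders of $f$ and $g$ on their prongs at $O$. Choose an open neighbourhood $U$ of $O$ whose closure misses $Q$ and whose boundary misses all connections.

Let $\alpha$ be a connection from $Q$ to $O$, and $\beta$ one from $O$ to $Q$. Let $\mathcal R(\alpha,\beta)\subseteq\Z/N$ consist of those $n$ for which there are connections $\gamma_j$ from $Q$ to $Q$ such that
\begin{itemize}
\item the closures $\overline{\gamma_j}$ converge to $\overline\alpha\cup\overline\beta$;
\item each point of $\alpha$ has a neighbourhood that contains exactly one point of $\gamma_j$ for all large $j$;
\item $\#(\gamma_j\cap U)\equiv n\pmod N$.
\end{itemize}
This set is the same for $f$ and $g$.

To compute it for $f$, pick $a\in\alpha$ on a local stable prong $\sigma$ at $O$, and $b\in\beta$ on a local unstable prong $\upsilon$. An orbit $\gamma_j$ as above passes near $a$, stays near $O$ for $l_j$ steps, and then passes near $b$. Here $l_j\to\infty$, and $f^{l_j}\sigma$ must be adjacent to $\upsilon$. Conversely, if $l$ is large and $f^l\sigma$ is adjacent to $\upsilon$, then the $l$th image of a short unstable segment through $a$ crosses a short stable segment through $b$. This gives such an orbit.

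For large $j$, we have $\#(\gamma_j\cap U)=l_j+k_\alpha+k_\beta$, with constants depending only on the choices made for $\alpha$ and for $\beta$, respectively. Put $\sigma_\alpha=f^{-k_\alpha}\sigma$ and $\upsilon_\beta=f^{k_\beta}\upsilon$. Then
\[
f^i\sigma_\alpha\text{ is adjacent to }f^j\upsilon_\beta\iff i-j\in\mathcal R(\alpha,\beta).
\]
Since separatrices are dense, every prong at $O$ has the form $f^i\sigma_\alpha$ or $f^j\upsilon_\beta$.

Consider the bipartite graph on the pairs $(\alpha,i)$ and $(\beta,j)$ defined by the right-hand side, with the automorphism that adds $1$ to the second coordinate. Identify vertices that have the same neighbours. If $O$ is regular for $f$, the result is a disjoint union of single edges. If $O$ is singular, the result is the part of $\mathcal P(f)$ at $O$, because distinct vertices of a cycle of length at least six have distinct sets of neighbours. The same is true for $g$. Hence $\mathcal P(f)\cong\mathcal P(g)$, and the proof of Theorem~\ref{thm:A} is complete.\qed

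\section{Examples}\label{sec:examples}

The first two examples prove Theorem~\ref{thm:B}.

\begin{exmp}
Let $M$ be a hyperbolic automorphism of $\T^2$ with trace $t$, and put $F_n=\#\Fix(M^n)=|\det(M^n-I)|$. If $\det M=1$, then $F_1=|t-2|$ and $F_2=t^2-4$. If $\det M=-1$, then $F_1=|t|$ and $F_2=t^2$. So $F_2=F_1^2$ precisely when $\det M=-1$. The pair $(F_1,F_2)$ determines $t$ in the first case, and $\pm t$ in the second, where $M^{-1}$ has trace $-t$. Conversely, the characteristic polynomial determines all $F_n$. The first part of Theorem~\ref{thm:B} thus follows from Theorem~\ref{thm:A}.
\end{exmp}

\begin{exmp}
Let $m=4^N$, and for $d=1,2,4,\dots,2^N$ put
\[
M_d=\begin{pmatrix}m+1&d\\ m/d&1\end{pmatrix}.
\]
All these matrices have determinant $1$ and trace $m+2$. By Theorem~\ref{thm:A}, they have conjugates which all share the same periodic orbits and invariant measures. The entries of $M_d-I$ have greatest common divisor $d$. So the first homology of the mapping torus is
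\[
\Z\oplus\operatorname{coker}(M_d-I)\cong\Z\oplus\Z/d\oplus\Z/(m/d).
\]
These groups are pairwise non-isomorphic. In particular, no two of the maps are conjugate, even after inverting one of them. The case $N=1$ is the pair from the introduction.
\end{exmp}

\begin{exmp}
Let $f$ be pseudo-Anosov, and let $\psi$ be any homeomorphism of $S$. Applying Theorem~\ref{thm:A} to $f$ and $\psi f\psi^{-1}$, we obtain a pseudo-Anosov map $g$ that is isotopic to $\psi f\psi^{-1}$ and satisfies $\PER(g)=\PER(f)$. So every mapping class conjugate to that of $f$ contains a pseudo-Anosov map with exactly the periodic orbits of $f$.
\end{exmp}

\section{Proof of Lemma~\ref{lem:jump}}\label{sec:technical}

We use the notation of Section~\ref{sec:coding}. A \emph{code} of a point is one of its preimages in $\Sigma$. After passing to a higher block presentation, we may assume that two points whose codes agree at some time are $\rho$-close at that time. By Lemma~\ref{lem:letter}, if a code of $y$ agrees with a code of $x$ on the core of $s$ for $x$, then $x$ and $y$ have the same letter at time $s$. Choose $\kappa$ such that any two words of $\Sigma$ can be joined by a connecting word of length $\kappa$, and also by one of length $\kappa+1$.

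\begin{proof}[Proof of Lemma~\ref{lem:jump}]
\emph{The subgraphs.}
Let $\mathcal W_m$ be the set of words of length $m$ that begin the forward code of some point of $T^+$. Cylinders of length $m$ have Parry measure $O(e^{-hm})$, and $\nu(T^+)>0$. So $\#\mathcal W_m$ is at least a constant times $e^{hm}$. Let $\Sigma_m$ consist of all bi-infinite concatenations of words from $\mathcal W_m$, separated by connecting words of length $\kappa$ or $\kappa+1$. This subshift is mixing, and its entropy tends to $h$. Let $K_m$ be its image in $S$, which has the same entropy.

If a word of $\mathcal W_m$ starts at time $s$ in a code, then the core of $s$ contains $[s,s+m]$. Its window extends at least $\lfloor\sqrt m\rfloor$ further on both sides. So for large $m$, points of $K_m$ have depth at least $m$ at all times. Then $K_m$ misses a given periodic orbit, and its windows are bounded by Fact~\ref{fact:windows}. It has no hub times and therefore no infinite runs. Thus $K_m\subset X$.

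By Lemma~\ref{lem:letter}, the state is a continuous function on $K_m$. By expansivity, the sequence of states determines the point. The states and transitions occurring on $K_m$ therefore form a finite, irreducible and aperiodic subgraph $G_m$, whose entropy is at least that of $K_m$.

\smallskip\noindent\emph{A deep orbit with a long overhang.}
Fix a regular periodic orbit $Q$. Let $W$ bound the lengths of the windows along $Q$ and along the orbit of $x$. If a code agrees on $[s-2W,s+2W]$ with a code of one of these two orbits, then it gives the same window at $s$ as that orbit.

Let $z$ be the point whose code follows $Q$ before time $-\kappa$, continues with a connecting word, and from time $0$ on is a periodic sequence of $\Sigma_m$ beginning with a word of $\mathcal W_m$. Then $z\in X$. Put $k=\kappa+2W+1$, so that the windows of $z$ at times $s\le-k$ are those of $Q$. Let $t_1$ be the leftmost point of the cores of the times $s>-k$, and let $t_0$ be the leftmost point of their windows. For large $m$, we claim that
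\begin{equation}\label{eq:overhang}
t_1-t_0\ge m^{1/4}/2 .
\end{equation}
If $t_1\ge-\sqrt m/2$, this is because the window of $0$ reaches $-\lfloor\sqrt m\rfloor$. Otherwise, the core that reaches $t_1$ has length at least $\sqrt m/2-k$, and its window gives \eqref{eq:overhang}.

The window that reaches $t_0$ contains $[t_0,-k+1]$, and its length is at least $m^{1/4}/2$. All later times lie in windows of length at least $m$. So the windows of the times $s>-k$ cover exactly $[t_0,\infty)$, and they give every time in this ray depth at least $m^{1/4}/2$.

\smallskip\noindent\emph{Attaching the past of $x$.}
Let $k'\ge2W$ be a large constant, independent of $m$. Define $y$ by the following code. From time $t_1-k'$ on, it is the code of $z$. This is preceded by a connecting word of length $\kappa$. Before that, it is a code of $x$, translated so that time $0$ for $x$ becomes time $t_0-1$.

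The letters of $y$ and $z$ agree from time $t_1$ on, since the cores of these times lie in $[t_1-W,\infty)$. Hence the windows of the times $s>-k$ are unchanged. For $s\le-k$, the window of $y$ is that of $x$ or that of $Q$, except at the $\kappa+4W$ times closest to the connecting word.

The cores of these exceptional times are bounded independently of $m$. Indeed, going backwards from such a time, the orbit of $y$ shadows the non-dense orbit of $x$ after boundedly many steps. By Fact~\ref{fact:windows}, no point of $T^-$ can follow it for long. Going forwards, the orbit of $y$ shadows $Q$ during all but at most $\kappa+4W$ of the next $k'$ steps. For $k'$ large enough, no point of $T^+$ can follow it for that long.

So there is a constant $C$, independent of $m$, such that $y$ has the letters and windows of $x$ at all times before $t_1-C$, while the windows of all other times $s\le-k$ lie to the right of $t_1-2C$. Now let $m$ be large and use \eqref{eq:overhang}. At all times before $t_0$, the point $y$ has the same hulls as the translated orbit of $x$, and the same words on them. It also has the same prongs, since the runs of $x$ are finite. At all times from $t_0$ on, its depth is at least $m^{1/4}/2>D$. At large times it has the states of a periodic point of $K_m$. Finally, $y\in X$, since it is backward asymptotic to the orbit of $x$ and forward asymptotic to that periodic point. Translating time $t_0-1$ to $0$ proves the statement.

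For the reversed statement, let the code of $z$ be a periodic sequence of $\Sigma_m$ up to a word of $\mathcal W_m$ ending at time $0$, followed by a connecting word and a code of $Q$. The window at the start of that last word of $\mathcal W_m$ reaches at least $\lfloor\sqrt m\rfloor$. The rest of the argument is the same, with left and right interchanged.
\end{proof}

\end{document}
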